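# Non-Adaptive Search with Measurement Dependent Noise: Exact Rates at Every Speed and Every Error Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A target on a circle is sought with $N$ non-adaptive queries, each observed through a channel that depends on the size of the queried region. For vanishing error probability, Kaspi, Shayevitz and Javidi found the maximal targeting rate $C$ of a stationary target. For an unknown velocity bounded by $v_{\max}$, they placed the rate between $(1-2v_{\max})C/2$ and $C/2$. We strengthen both results. For a stationary target we determine the rate $C_\varepsilon$ at every error probability $\varepsilon$. When the noise strictly increases with the query size, $C_\varepsilon$ exceeds $C$, so the strong converse fails, and we also find the exact second-order term, which is of order $\sqrt{N\log N}$. This corrects the normal approximation in the literature. For an unknown velocity we show that the rate is exactly $C/2$, for every $v_{\max}\in(0,\frac12]$ and every $\varepsilon$. More generally, motion along a polynomial of degree $d\ge1$ has rate $C/(d+1)$.

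## I. Introduction

An agent wishes to locate a point target on a circle of unit circumference. Once per second he probes a region and receives a noisy indication of whether the target is in it. Larger regions give noisier indications, and all the regions must be chosen before any indication is seen. After $N$ queries he must name the position of the target, and its velocity if it moves, to within a resolution $\delta$ and with error probability at most $\varepsilon$. We ask how fast $\delta$ can decay with $N$.

The problem resembles channel coding, with the noiseless answers at each position serving as a codeword. The difference is that the codewords jointly determine the channel. An agent who may fail with probability $\varepsilon$ can exploit this. If he ignores part of the circle, his queries become smaller and he sees the rest more clearly. We determine how much can be gained in this way, and show that the gain in rate disappears once the velocity is unknown.

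### A. Previous Works

Noisy search goes back to Rényi [3], and its connection to coding was developed by Burnashev and Zigangirov [4]. The model used here is that of Kaspi, Shayevitz and Javidi [1]. Write $I(p,q)$ for the mutual information between a $\mathrm{Bern}(p)$ answer and its observation at query size $q$. Theorem 1 of [1] identifies the non-adaptive rate at vanishing error as $C=\max_q I(q,q)$. Adaptive strategies do better [1], [5], [6], and are not considered here.

For an unknown velocity, Theorem 3 of [1] bounds the maximal rate $R$ by
$$(1-2v_{\max})\,\frac C2\le R\le \frac C2. \tag{1}$$
The conference version [2] had announced a loss of exactly a factor of two, but the full version proves only (1), whose left side is zero at $v_{\max}=\frac12$. Zhou and Hero [8], [9] studied motion in a cube, and attain the rate $C/2$ when the speed limit vanishes as $Nv_{\max}=O(N^t)$ with $t<1$. See [10] for several targets. To our knowledge, the gap in (1) has remained open for every fixed $v_{\max}>0$.

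For a stationary target and a fixed $\varepsilon$, Zhou and Hero [7, Thm. 3] state that
$$\log(1/\delta^*)=NC+\sqrt{NU}\,\Phi^{-1}(\varepsilon)+O(\log N), \tag{2}$$
where $\delta^*$ is the best resolution and $U$ is the variance of the information density. We will see that (2) is not the optimum when the noise strictly increases with the query size.

The closest precedents for our fixed-error results concern cost constraints. On the Gaussian channel with power averaged over the codebook, sacrificing an $\varepsilon$ fraction of the messages raises the rate [11, Thm. 77]. Yang, Caire, Durisi and Polyanskiy [12] found a second-order term of order $\sqrt{N\log N}$ in that setting, and our stationary strategy borrows their idea. Mahmood and Wagner [13] showed that a variance constraint on the cost restores the strong converse. Motion plays a similar role below.

### B. Our Contributions

Theorem 1 gives the stationary rate for every $\varepsilon\in(0,1)$ and any output alphabet, together with the second-order term when the noise strictly increases. Its converse has to handle $N$ different channels, each selected by a column of the codebook, in place of the single cost constraint of [12]. Proposition 1 gives the corresponding expansion for strategies that may not randomize.

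Theorem 2 closes the gap in (1). Its strategy works for every velocity, whereas [1] averages over a uniform one. The theorem also includes a strong converse and covers polynomial motion of any degree.

### C. Organization

Section II describes the model and a lemma shared by all our converses. Section III treats stationary targets and Section IV treats moving ones. Section V lists what remains open.

## II. Preliminaries

### A. Notations

Logarithms are natural, $h$ is the binary entropy function, and $\Phi$ is the standard normal distribution function. The circle is $[0,1)$ modulo 1, with Lebesgue measure $|\cdot|$ and cyclic distance $|\cdot|_c$. We use the Berry–Esseen theorem in the following form. If independent summands have total variance $\sigma^2$, and their centered third absolute moments add up to $T$, then the distribution function of their standardized sum is within $T/\sigma^3$ of $\Phi$.

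For $q\in[0,1]$, let $P_q(y|x)$ be a binary-input channel, given by densities with respect to a common measure. Define
$$Q_{p,q}=pP_q(\cdot|1)+(1-p)P_q(\cdot|0),\qquad \imath_{p,q}(x;y)=\log\frac{P_q(y|x)}{Q_{p,q}(y)}.$$
For vectors, $\imath_{p,q}$ is summed over the coordinates. Let $D_x(p,q)$ and $V_x(p,q)$ be the mean and variance of $\imath_{p,q}(x;Y)$ under $P_q(\cdot|x)$, and put
$$I=pD_1+(1-p)D_0,\qquad V=pV_1+(1-p)V_0,\qquad U=V+p(1-p)(D_1-D_0)^2.$$
Thus $V$ is the conditional variance of the information density and $U$ is its unconditional variance. All three quantities are zero for $p\in\{0,1\}$. Finally, $\Delta(q)$ is the total variation distance between $P_q(\cdot|0)$ and $P_q(\cdot|1)$, and $z(q)=\int\sqrt{P_q(y|0)P_q(y|1)}\,dy$.

### B. Setup

A non-adaptive strategy consists of measurable sets $S_1,\dots,S_N$ and an estimator. As in [1], these may be drawn at random. If the target is at $w_n$ at time $n$, the answer is $X_n=\mathbf 1(w_n\in S_n)$. The agent observes $Y_n\sim P_{q_n}(\cdot|X_n)$, where $q_n=|S_n|$, with independent noise at different times.

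We assume throughout that $q\mapsto P_q(\cdot|x)$ is continuous in total variation. By Scheffé's lemma, this follows from the continuity assumed in [1]. We also assume that
$$C=\max_{q\in[0,1]}I(q,q)>0.$$
We call the noise *strictly increasing* if $\partial I(p,q)/\partial q$ exists, is continuous and is negative on $(0,1)^2$. This property is assumed only where stated.

**Example 1.** The binary symmetric channel with crossover probability $0.1+0.4q$ has strictly increasing noise.

Fix $\beta\in(0,\frac12)$ with $h(\beta)<C/2$. We will use three elementary facts.

**(F1)** Given $X=x$, we have $\imath_{p,q}\le\log(1/\Pr(X=x))$ and $\Pr(\imath_{p,q}\le-t)\le e^{-t}$. Hence the conditional expectation of $e^{|\imath_{p,q}|/2}$, and with it each conditional moment, is bounded uniformly over $p\in[\beta,1-\beta]$ and all $q$. The same two bounds give $U\le \mathbb E[\imath_{p,q}^2]\le 8e^{-2}+2<4$ for all $p,q$.

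**(F2)** The channel $P_q$ is a degraded version of an erasure channel with erasure probability $1-\Delta(q)$, so $I(p,q)\le h(p)\Delta(q)$. Therefore $I(p,q)\ge C/2$ implies $\beta<p<1-\beta$ and $\Delta(q)\ge C/2$. In that case $z(q)\le\sqrt{1-\Delta(q)^2}$ is bounded away from 1.

**(F3)** $I$ is continuous on $[0,1]^2$, and $V$ is continuous on $(0,1)\times[0,1]$. Indeed, each conditional moment is the integral of a continuous function of $(p,P_q(y|0),P_q(y|1))$ that is homogeneous of degree one in its last two arguments. At $p\in\{0,1\}$, use $I\le h(p)$.

In the converses we put a prior on the unknown parameter. Some realization of the strategy then has average error at most $\varepsilon$, so we may take the strategy to be deterministic. Let $\mathcal S$ be the event that the estimate is within $\delta$ of the truth. The next lemma is a form of the standard change of measure converse, cf. [14].

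**Lemma 1.** *Suppose every ball of radius $\delta$ has prior probability at most $\mu$. Let $Q=\prod_nQ_n$ be a product distribution on the outputs, and let $Z=\sum_n\log\frac{P_{q_n}(Y_n|X_n)}{Q_n(Y_n)}$. Then for every set $T$ of output sequences and every real $t$,*
$$\Pr(\mathcal S,\ \mathbf Y\in T,\ Z\le t)\le\mu e^tQ(T).$$

*Proof.* On $\{Z\le t\}$, the conditional density of $\mathbf Y$ given the parameter is at most $e^tQ(\mathbf y)$. For each $\mathbf y\in T$, the parameters for which $\mathcal S$ holds have prior probability at most $\mu$. Integrate over $\mathbf y$. ∎

## III. Stationary Target

Let $\delta^*(N,\varepsilon)$ be the infimum of those $\delta$ for which some strategy satisfies $\Pr(|\widehat W-w|_c>\delta)\le\varepsilon$ at every position $w$. Define
$$\mathcal R_\varepsilon=\{(p,q)\in[0,1]^2:\ (1-\varepsilon)p\le q\le(1-\varepsilon)p+\varepsilon\},\qquad C_\varepsilon=\max_{(p,q)\in\mathcal R_\varepsilon}I(p,q).$$
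Let $V_\varepsilon$ be the least value of $V(p,q)$ among the maximizers. Since $\mathcal R_\varepsilon$ contains the diagonal, $C_\varepsilon\ge C$.

**Theorem 1.** *For every $\varepsilon\in(0,1)$,*
$$\lim_{N\to\infty}\frac1N\log\frac1{\delta^*(N,\varepsilon)}=C_\varepsilon. \tag{3}$$
*If the noise is strictly increasing, then $C_\varepsilon=\max_pI(p,(1-\varepsilon)p)>C$, and*
$$\log\frac1{\delta^*(N,\varepsilon)}=NC_\varepsilon-\sqrt{V_\varepsilon N\log N}+o\big(\sqrt{N\log N}\big). \tag{4}$$

### A. Discussion and Intuition

Suppose the agent searches only an arc of length $1-\varepsilon$, placed at random, and probes a fraction $p$ of it each time. A target in the arc produces answers of bias $p$, while the noise is that of size $(1-\varepsilon)p$. Under strictly increasing noise this is the best size that $\mathcal R_\varepsilon$ allows for a given $p\in(0,1)$, and it is strictly better than size $p$. This proves the formula for $C_\varepsilon$ and the strict inequality in the theorem. In Example 1, numerical evaluation gives $C\approx0.148$ and $C_{1/2}\approx0.218$.

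As $\varepsilon\to0$ we have $C_\varepsilon\to C$, which recovers the rate in [1, Thm. 1]. As $\varepsilon\to1$ under strictly increasing noise, $C_\varepsilon$ tends to $\max_pI(p,0)$, the adaptive rate found in [1].

The second-order term comes from the division of the error budget. Reserving probability $\eta$ for decoding errors lengthens the arc by about $\eta$, which costs on the order of $N\eta$ nats. Reaching that decoding error costs about $\sqrt{2NV_\varepsilon\log(1/\eta)}$ nats. The total is smallest near $\eta=N^{-1/2}$.

This strategy also shows why a normal approximation such as (2) fails as a converse. Once the queries are fixed, $X_1,\dots,X_N$ are functions of one random position and can be strongly dependent. We will apply the Berry–Esseen theorem only after conditioning on that position.

### B. Proof of Achievability

We first construct a code whose columns have exactly equal weight, so that the channel is known exactly. For $p=\ell/N$, let $F$ be the distribution function of $\imath_{p,q}(\mathbf x;\mathbf Y)$ when a word $\mathbf x$ of weight $\ell$ is sent through $P_q$. It does not depend on the word, and it has mean $NI(p,q)$ and variance $NV(p,q)$.

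**Lemma 2.** *Let $p=\ell/N$, $I(p,q)\ge C/2$ and $\gamma\ge3\log N$. For $N$ beyond a threshold depending only on $C$ and $\beta$, there is a binary matrix with $N$ columns and at least $e^\gamma/(4N^2)$ rows with the following properties. Each column has a fraction exactly $p$ of ones. Each row, sent through $P_q$, has maximum likelihood error probability at most $F(\gamma)+4/N$.*

*Proof.* Draw $K=\lfloor e^\gamma/N^3\rfloor$ independent uniform words of weight $\ell$, and list all $N$ cyclic shifts of each. Call these $N$ rows an orbit. Every orbit has exactly $\ell$ ones in each column. An error requires one of three events:

- (a) the transmitted word has information density at most $\gamma$;
- (b) a word in another orbit has information density above $\gamma$;
- (c) another shift of the transmitted word is at least as likely as that word.

Event (a) has probability $F(\gamma)$. The uniform law on words of weight $\ell$ is at most $N+1$ times the i.i.d. $\mathrm{Bern}(p)$ law, under which $e^{\imath_{p,q}(\cdot\,;\mathbf y)}$ has mean 1. So (b) has average probability at most $KN(N+1)e^{-\gamma}\le(N+1)/N^2$.

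For (c), a word at Hamming distance $r$ from the transmitted one is at least as likely with probability at most $z(q)^r$. For each shift $j\ne0$ there are at least $N/3$ disjoint pairs $\{n,n+j\}$ modulo $N$. Comparing again with the i.i.d. law, we find that (c) has average probability at most
$$N(N+1)\big[1-2p(1-p)(1-z(q))\big]^{N/3},$$
which is exponentially small by (F2).

Thus for some realization, the probability of (b) or (c), averaged over the rows, is at most $2/N$. By symmetry this probability is constant on each orbit, so it is at most $4/N$ on at least half of the orbits. Keep those orbits. ∎

Choose a maximizer $(p,q)\in\mathcal R_\varepsilon$ with $V(p,q)=V_\varepsilon$, and write $q=(1-\varepsilon)p+\varepsilon r$ with $r\in[0,1]$. Fix $V'>V_\varepsilon$ and set
$$p'=\frac{\lfloor Np\rfloor}N,\qquad \alpha=1-\varepsilon+\frac3{\sqrt N},\qquad q'=\alpha p'+(1-\alpha)r,$$
$$\gamma=NI(p',q')-\sqrt{V'N\log N}.$$
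Apply Lemma 2 to $(p',q')$. For large $N$ we have $V(p',q')\le V'$ by (F3). By (F1), the Chernoff bound with parameter $s=\sqrt{\log N/(NV')}$ gives
$$F(\gamma)\le\exp\Big(-s\sqrt{V'N\log N}+\tfrac12NV's^2+O(Ns^3)\Big)=\frac{1+o(1)}{\sqrt N}.$$
Every row therefore has error probability at most $3/\sqrt N$.

Divide $[0,\alpha)$ into equal intervals, called sensors, one for each row. Let $S_n$ consist of the sensors with a one in column $n$, together with a fixed fraction $r$ of $[\alpha,1)$. Then $|S_n|=q'$ exactly. Following [1], rotate all the queries by one uniform dither, and output the center of the decoded sensor. For every $w$, the error probability at resolution $4N^2e^{-\gamma}$ is at most $1-\alpha+3/\sqrt N=\varepsilon$.

Since $I(p',q')\to C_\varepsilon$, this proves the lower bound in (3). Under strictly increasing noise, $(p,q)$ lies in $(0,1)^2$, and $I$ is Lipschitz near that point: in $q$ by assumption, and in $p$ because it is concave and bounded. Hence $NI(p',q')=NC_\varepsilon+O(\sqrt N)$. Letting $V'\downarrow V_\varepsilon$ proves the lower bound in (4).

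### C. Proof of Converse

Let the position $W$ be uniform. For each $N$, fix a deterministic strategy with resolution $\delta$ and $\Pr(\mathcal S)\ge1-\varepsilon$, and write $L=\log(1/\delta)$. Lemma 1 applies with $\mu=2e^{-L}$. We choose the reference distribution by conditioning on success, a device used for strong converses in [15], [16].

**The reference distribution.** Let $p_n=\Pr(X_n=1\mid\mathcal S)$. Then $q_n\ge(1-\varepsilon)p_n$ and $1-q_n\ge(1-\varepsilon)(1-p_n)$, so $(p_n,q_n)\in\mathcal R_\varepsilon$. More precisely,
$$q_n-(1-\varepsilon)p_n\ge\Pr(X_n=1,\ \mathcal S^c). \tag{5}$$
Let $\bar p_n$ be the point of $[\beta,1-\beta]$ nearest to $p_n$. Take $Q_n=Q_{\bar p_n,q_n}$ in Lemma 1, and define
$$J_n=p_nD_1(\bar p_n,q_n)+(1-p_n)D_0(\bar p_n,q_n).$$
If $\bar p_n=p_n$, then $J_n=I(p_n,q_n)\le C_\varepsilon$. Otherwise (F1) gives
$$J_n\le p_n\log\frac1{\bar p_n}+(1-p_n)\log\frac1{1-\bar p_n}\le h(\beta)<C/2.$$

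Given $W=w$, the sum $Z$ has independent terms with bounded moments. Denote its conditional mean and variance by $m(w)$ and $\sigma^2(w)$. Both are $O(N)$, and
$$\mathbb E|Z-m(W)|=O(\sqrt N),\qquad \mathbb E[m(W)\mid\mathcal S]=\sum_nJ_n.$$

**First order.** Lemma 1 gives $\Pr(\mathcal S,\ Z\le L-t)\le2e^{-t}$. Integrating over $t\ge0$ yields $\mathbb E[(L-Z)^+\mathbf 1_{\mathcal S}]\le2$. Since $(Z-L)^+=Z-L+(L-Z)^+$, we obtain
$$\sum_n(C_\varepsilon-J_n)+\mathbb E[(Z-L)^+\mid\mathcal S]\ \le\ NC_\varepsilon-L+O(\sqrt N). \tag{6}$$
Both terms on the left are nonnegative, so $L\le NC_\varepsilon+O(\sqrt N)$. This completes the proof of (3).

**Second order.** We need to know that most successful positions have similar codewords. The next lemma deduces this from the output statistics, in the spirit of [17].

**Lemma 3.** *Suppose $\mathbb E[(Z-L)^+\mathbf 1_{\mathcal S}]=o(N)$. Let $\mathcal G$ be a set of times at which $J_n\ge C/2$, and let the numbers $a_n$ be uniformly bounded. Then for every $\eta>0$,*
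$$\Pr\Big(\mathcal S,\ \Big|\sum_{n\in\mathcal G}a_n(X_n-p_n)\Big|>\eta N\Big)\to0.$$

*Proof.* For $n\in\mathcal G$ we have $\bar p_n=p_n$, and $\Delta(q_n)\ge C/2$ by (F2). Choose $B_n$ with $P_{q_n}(B_n|1)-P_{q_n}(B_n|0)=\Delta(q_n)$, and set
$$\phi_n(y)=\frac{\mathbf 1(y\in B_n)-P_{q_n}(B_n|0)}{\Delta(q_n)}.$$
Then $|\phi_n|\le2/C$. The mean of $\phi_n$ is $x$ under $P_{q_n}(\cdot|x)$, and $p_n$ under $Q_n$.

Let $T$ be the set of outputs with $|\sum_{\mathcal G}a_n(\phi_n(y_n)-p_n)|>\eta N/2$. Hoeffding's inequality gives $Q(T)\le2e^{-cN}$ for some $c>0$. By Lemma 1 and Markov's inequality,
$$\Pr(\mathcal S,\ \mathbf Y\in T)\le4e^{-cN/2}+\Pr(\mathcal S,\ Z>L+cN/2)\to0.$$
Hoeffding's inequality, applied conditionally on $W$, also shows that $|\sum_{\mathcal G}a_n(\phi_n(Y_n)-X_n)|\le\eta N/2$ with probability tending to 1. The triangle inequality finishes the proof. ∎

Now let the noise be strictly increasing. If $V_\varepsilon=0$, the upper bound in (4) already follows from (6). So assume $V_\varepsilon>0$, and consider only those $N$ for which $L\ge NC_\varepsilon-\sqrt{V_\varepsilon N\log N}$, since the others need no proof. Both terms on the left of (6) are then $O(\sqrt{N\log N})$.

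Fix $0<\eta<V_\varepsilon/3$. Every maximizer in $\mathcal R_\varepsilon$ has $q=(1-\varepsilon)p<1-\beta$. By compactness and (F3), there is $g\in(0,C/2)$ such that
$$(p,q)\in\mathcal R_\varepsilon,\quad I(p,q)\ge C_\varepsilon-g\quad\Longrightarrow\quad V(p,q)\ge V_\varepsilon-\eta,\quad q\le1-\beta.$$
Let $\mathcal G=\{n:J_n\ge C_\varepsilon-g\}$. By (6), $\mathcal G$ contains $N-o(N)$ times. Let $c_0>0$ be the minimum of $-\partial I/\partial q$ on $[\beta,1-\beta]\times[(1-\varepsilon)\beta,1-\beta]$. For $n\in\mathcal G$, (5) gives
$$C_\varepsilon-J_n\ge I(p_n,(1-\varepsilon)p_n)-I(p_n,q_n)\ge c_0\Pr(X_n=1,\ \mathcal S^c).$$
Summing over $\mathcal G$, we get
$$\mathbb E\Big[\mathbf 1_{\mathcal S^c}\sum_{n\in\mathcal G}X_n\Big]=O\big(\sqrt{N\log N}\big). \tag{7}$$
In words, positions that are probed often must rarely be in error.

Let $\mathcal A$ be the set of positions $w$ that are probed at least $\beta N/2$ times during $\mathcal G$ and satisfy $\sigma^2(w)\ge N(V_\varepsilon-2\eta)$. With $a_n=V_1(p_n,q_n)-V_0(p_n,q_n)$ we have
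$$\sigma^2(W)=\sum_{n\in\mathcal G}V(p_n,q_n)+\sum_{n\in\mathcal G}a_n(X_n-p_n)+o(N). \tag{8}$$
Lemma 3, used with these $a_n$ and with $a_n=1$, shows that $\Pr(W\in\mathcal A\mid\mathcal S)\to1$. Moreover, (7) and Lemma 1 give
$$\Pr(W\in\mathcal A,\ Z\le L-\log N)\le\Pr(W\in\mathcal A,\ \mathcal S^c)+\frac2N=O\Big(\sqrt{\tfrac{\log N}N}\Big). \tag{9}$$

Put $t_N=\sqrt{(V_\varepsilon-3\eta)N\log N}$ and $\mathcal B=\{w\in\mathcal A:m(w)\le L+t_N\}$. Uniformly over $w\in\mathcal B$, the Berry–Esseen theorem yields
$$\Pr(Z\le L-\log N\mid W=w)\ge\Phi\Big(-\frac{t_N+\log N}{\sqrt{N(V_\varepsilon-2\eta)}}\Big)-O(N^{-1/2})=N^{-\lambda/2+o(1)},$$
where $\lambda=(V_\varepsilon-3\eta)/(V_\varepsilon-2\eta)<1$. Comparison with (9) forces $|\mathcal B|\to0$. Consequently $\Pr(m(W)>L+t_N\mid\mathcal S)\to1$, and
$$\mathbb E[(Z-L)^+\mid\mathcal S]\ge\mathbb E[(m(W)-L)^+\mid\mathcal S]-O(\sqrt N)\ge(1-o(1))\,t_N.$$
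Substituting in (6) gives $L\le NC_\varepsilon-(1-o(1))t_N$. Letting $\eta\to0$ completes the proof of Theorem 1. ∎

### D. Strategies Without Randomization

The proof shows that Theorem 1 also holds for deterministic strategies and a uniform target. The definition in [7] can instead be read as requiring deterministic queries with error at most $\varepsilon$ at almost every position, although the procedure analyzed there is random. Under that requirement no arc can be abandoned. Let $\delta_{\det}(N,\varepsilon)$ be the corresponding best resolution.

**Proposition 1.** *Let the noise be strictly increasing, let $\mathcal Q$ be the set of maximizers of $I(q,q)$, and let $\nu_\varepsilon=\max_{q\in\mathcal Q}\big\{\sqrt{V(q,q)}\,\Phi^{-1}(\varepsilon)\big\}$. Then*
$$\log\frac1{\delta_{\det}(N,\varepsilon)}=NC+\nu_\varepsilon\sqrt N+o(\sqrt N).$$

*Proof.* For achievability, let $q^*$ attain $\nu_\varepsilon$ and fix $\eta>0$. Apply Lemma 2 with $p=q=\lfloor Nq^*\rfloor/N$ and $\gamma=NC+(\nu_\varepsilon-\eta)\sqrt N$, and let the sensors fill the whole circle. Since $NI(p,q)=NC+O(1)$, the Berry–Esseen theorem gives $\limsup F(\gamma)<\varepsilon$. If $V(q^*,q^*)=0$, Chebyshev's inequality gives the same. Now let $\eta\to0$.

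For the converse, define $\bar p_n,Q_n,J_n,Z,m,\sigma$ as in Section III-C, but with $p_n=q_n$. Then $J_n\le C$ and $\mathbb E\,m(W)=\sum_nJ_n$. The proof of Lemma 3 is unaffected by this change.

Lemma 1 gives $\Pr(\mathcal S,\ Z\le L-3\log N)\le2/N^3$. Outside a set of positions of measure at most $2/N^2$, we therefore have $\Pr(Z\le L-3\log N\mid W=w)\le\varepsilon+1/N$. For these positions, uniformly,
$$L\le m(w)+\sigma(w)\Phi^{-1}(\varepsilon)+o(\sqrt N). \tag{10}$$
This follows from the Berry–Esseen theorem if $\sigma^2(w)\ge N^{5/6}$, and from Chebyshev's inequality otherwise. Because $m$ and $\sigma^2$ are $O(N)$, the exceptional set is negligible on averaging, and
$$L\le\sum_nJ_n+\Phi^{-1}(\varepsilon)\,\mathbb E\,\sigma(W)+o(\sqrt N). \tag{11}$$

We may assume $L\ge NC+\nu_\varepsilon\sqrt N$. Then (11) gives $\sum_n(C-J_n)=O(\sqrt N)$. Also $\mathbb E[m(W)-L]\le O(\sqrt N)$, and $\mathbb E(L-m(W))^+=O(\sqrt N)$ by (10). Hence $\mathbb E(Z-L)^+=O(\sqrt N)$.

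Apply Lemma 3 and (8) with $\mathcal G=\{n:J_n\ge C/2\}$. Since $\Pr(\mathcal S\mid W)\ge1-\varepsilon$, the conclusion of the lemma holds without the event $\mathcal S$. Thus
$$\frac{\sigma^2(W)}N-\frac1N\sum_{n\in\mathcal G}V(q_n,q_n)\to0\quad\text{in probability.}$$
All but $o(N)$ of the $q_n$ lie in any given neighborhood of $\mathcal Q$. So the last average lies, up to $o(1)$, between the least and greatest values of $V(q,q)$ on $\mathcal Q$. By bounded convergence, (11) becomes $L\le NC+\nu_\varepsilon\sqrt N+o(\sqrt N)$. ∎

**Remark 1.** At any $q\in\mathcal Q$ we have $D_1-D_0=\partial I/\partial p=-\partial I/\partial q>0$, so $V(q,q)<U(q,q)$. When the maximizer is unique, (2) therefore has the wrong $\sqrt N$ coefficient under this reading too, unless $\varepsilon=\frac12$. The conditional variance appears here as it does in coding under a cost constraint on each codeword [18].

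## IV. Moving Target with Unknown Velocity

### A. Setting and Preliminaries

Fix $d\ge1$ and $v_{\max}\in(0,\frac12]$, and write $k=d+1$. The position at time $n$ is
$$w_n(\theta)=\sum_{j=0}^d\theta_j\binom nj \bmod 1,$$
where $\theta_0\in[0,1)$ and $|\theta_j|\le v_{\max}$ for $j\ge1$. The case $d=1$ is motion at a constant velocity $\theta_1$. The search succeeds if $|\hat\theta_j-\theta_j|_c\le\delta$ for all $j$. Let $\delta_d^*(N,\varepsilon)$ be the infimum of the resolutions attainable with error at most $\varepsilon$ for every $\theta$.

Our converse holds under the uniform prior, so both bounds below also apply to the uniform velocity of [1]. Estimating the final position instead of the initial one, as is done there, changes $\delta$ by a factor of at most $N+1$. Measuring the velocity error on the real line matters only for velocities within $\delta$ of $\pm\frac12$.

Let $q^*$ maximize $I(q,q)$, and put $\pi(1)=q^*$ and $\pi(0)=1-q^*$. Gallager's functions [19] are
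$$E_0(\rho)=-\log\int\Big(\sum_x\pi(x)P_{q^*}(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}dy,\qquad E_r(R)=\max_{0\le\rho\le1}\{E_0(\rho)-\rho R\}.$$
The exponent $E_r(R)$ is positive for $R<C$.

### B. Main Result for Unknown Velocity

**Theorem 2.** *For every $d\ge1$, $v_{\max}\in(0,\frac12]$ and $\varepsilon\in(0,1)$, the maximal targeting rate is $C/k$. More precisely,*
$$k\log\frac1{\delta_d^*(N,\varepsilon)}\ge NC+\sqrt{NU(q^*,q^*)}\,\Phi^{-1}(\varepsilon)-O(\log N), \tag{12}$$
$$k\log\frac1{\delta_d^*(N,\varepsilon)}\le NC+2\sqrt{\frac N{(1-\varepsilon)v_{\max}}}+\log\frac4{(1-\varepsilon)v_{\max}^d}. \tag{13}$$
*Furthermore, for $0<R<C/k$ the resolution $e^{-NR}$ is attainable for every $\theta$ with error probability at most $e^{-NE+O(\log N)}$, where*
$$E=\min\{E_r(kR),\ E_0(1)/k\}>0. \tag{14}$$

**Remark 2.** The factor $1-2v_{\max}$ in (1) comes from treating every wrong trajectory as if it overlapped the true one as much as possible. Large overlaps do occur: targets leaving the same point at velocities $\frac14$ and $-\frac14$ meet at every second sample. We show that only polynomially many of the exponentially many trajectories meet the true one more than $d$ times. These can be handled separately at no cost in rate.

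**Remark 3.** At vanishing error, an unknown velocity costs exactly a factor of two. At error $\varepsilon$ it costs a factor of $2C_\varepsilon/C$, which is about $2.95$ in Example 1 with $\varepsilon=\frac12$.

### C. Proof of Achievability

Write $q=q^*$, and divide the circle into $M\ge N$ equal sensors. Let $\tau_1,\dots,\tau_N$ be independent uniform permutations of $\{0,\dots,M-1\}$. With $\langle\cdot\rangle$ denoting the fractional part, set
$$S_n=\big\{w:\ \tau_n(\lfloor Mw\rfloor)+\langle Mw\rangle<qM\big\}.$$
Then $|S_n|=q$ exactly. Given $\tau_n$, the answer at $w$ depends only on the sensor $\lfloor Mw\rfloor$ and on whether $\langle Mw\rangle<\langle qM\rangle$. Call this pair the *label* of $w$. The *quantized trajectory* of $\theta\in\mathbb R^k$ is the sequence of labels of $w_1(\theta),\dots,w_N(\theta)$. It depends on $\theta$ only modulo $\mathbb Z^k$. Two trajectories *meet* at time $n$ if they are then in the same sensor.

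**Lemma 4.** *For $s\ge1$, the parameters in a cube of side $s/M$ generate at most $(9ksN^k)^k$ quantized trajectories. In particular, there are at most $(9kN^k)^kM^k$ in total.*

*Proof.* The label at time $n$ is determined by the location of the linear form $M\sum_j\theta_j\binom nj$ relative to the points of $\mathbb Z\cup(\mathbb Z+\langle qM\rangle)$. On the cube, this form ranges over an interval of length at most $ksN^d$, which contains at most $4ksN^d$ such points. So the trajectory is determined by the sign pattern of $\theta$ with respect to $H\le4ksN^k$ hyperplanes.

The largest possible number $f(H,k)$ of such patterns satisfies $f(H,k)\le f(H-1,k)+2f(H-1,k-1)$, with $f(0,k)=f(H,0)=1$. By induction, $f(H,k)\le(2H+1)^k$. For the total, cover $[0,1]^k$ by $M^k$ cubes with $s=1$. ∎

For $d=1$, a total count of this kind appears in [1, Lemma 2]. The local count is what yields the next lemma.

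**Lemma 5.** *There is a constant $a=a(k)$ such that the following hold for all $N\ge k$ and all $\theta$.*

*(i) At most $N^a$ quantized trajectories meet that of $\theta$ at $k$ or more times.*

*(ii) If the trajectories of $\theta$ and $\theta'$ meet at $k$ consecutive times, then $|\theta_j'-\theta_j|_c\le N^a/M$ for all $j$.*

*Proof.* Suppose the trajectories of $\theta$ and $\theta'$ meet at times $n_1<\dots<n_k$. Let $A$ be the $k\times k$ integer matrix with entries $\binom{n_i}j$. By the Vandermonde formula,
$$\det A=\frac{\prod_{i<i'}(n_{i'}-n_i)}{\prod_{j=0}^dj!}.$$
This is a nonzero integer, and it equals 1 when the times are consecutive. Both $\det A$ and the absolute row sums of the adjugate of $A$ are at most $B=k!\,N^{dk}$.

The meetings imply $A(\theta'-\theta)=\mathbf u+\mathbf e$ with $\mathbf u\in\mathbb Z^k$ and $\|\mathbf e\|_\infty\le1/M$. Therefore
$$\theta'-\theta\in\frac1{\det A}\,\mathbb Z^k+\Big[-\frac BM,\frac BM\Big]^k.$$
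For consecutive times this gives (ii). In general, it places $\theta'$, modulo $\mathbb Z^k$, in one of at most $B^k$ cubes of side $2B/M$. There are at most $N^k$ choices of the times, so Lemma 4 gives (i). ∎

The agent selects a most likely quantized trajectory and outputs any parameter that generates it. We take $\delta=N^a/M$ and fix the true $\theta$. By Lemma 5(ii), an error requires that a trajectory of one of the following two kinds be at least as likely as the true one.

1. *Ordinary trajectories* meet the true one at most $d$ times.
2. *Aliases* meet it at least $k$ times, but never at $k$ consecutive times. There are at most $N^a$ of them, and each is in a different sensor from the true one at $\lfloor N/k\rfloor$ or more times.

At a given point, at most $\pi(x)M+1$ values of the permutation produce the answer $x$. So the probability of that answer is at most
$$\frac{\pi(x)M+1}{M-1}\le\kappa\,\pi(x),\qquad \kappa=\frac{M+1/\beta}{M-1}, \tag{15}$$
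even after conditioning on the value of the permutation at one other sensor. Note that $\kappa^N=1+O(N/M)$.

**Ordinary trajectories.** Condition on the value of each $\tau_n$ at the true sensor, which determines $\mathbf X$, and on $\mathbf Y$. The answers along an ordinary trajectory remain independent over time. We use (15) at times when the trajectories do not meet, and the bound $1\le\pi(x)/\beta$ when they do. The conditional law of these answers is thus at most $\beta^{-d}\kappa^N$ times the i.i.d. law $\pi^N$. Hence this trajectory is at least as likely as the true one with conditional probability at most $\beta^{-d}\kappa^N\psi(\mathbf X,\mathbf Y)$, where
$$\psi(\mathbf x,\mathbf y)=\Pr\big(P_q(\mathbf y|\bar{\mathbf X})\ge P_q(\mathbf y|\mathbf x)\big),\qquad \bar{\mathbf X}\sim\pi^N.$$

**Aliases.** Let $\mathbf X'$ be the answers along an alias. By the Bhattacharyya bound and independence over time, the alias is at least as likely as the true trajectory with probability at most $\prod_n\mathbb E\big[z(q)^{\mathbf 1(X_n\ne X_n')}\big]$. Every factor is at most 1. When the sensors differ, (15) bounds the factor by
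$$\kappa^2\big[q^2+(1-q)^2+2q(1-q)z(q)\big]=\kappa^2e^{-E_0(1)}.$$

**Combining the bounds.** Apply the union bound, truncated at 1 as in [14], together with Lemma 4. By (15), the law of $\mathbf X$ is at most $\kappa^N\pi^N$. For some constant $b$ and all large $N$, we obtain
$$\Pr(\text{error})\le\kappa^N\,\mathbb E\min\{1,\ N^bM^k\psi(\mathbf X,\mathbf Y)\}+N^be^{-NE_0(1)/k}, \tag{16}$$
where in the expectation the pairs $(X_n,Y_n)$ are i.i.d. with law $\pi(x)P_q(y|x)$. The bound does not depend on $\theta$.

For (14), take $M=\lceil N^ae^{NR}\rceil$. Markov's inequality gives
$$\psi(\mathbf x,\mathbf y)\le \mathbb E\Big[\big(P_q(\mathbf y|\bar{\mathbf X})/P_q(\mathbf y|\mathbf x)\big)^{1/(1+\rho)}\Big],$$
and so $\mathbb E\,\psi^\rho\le e^{-NE_0(\rho)}$. Using $\min\{1,u\}\le u^\rho$ in (16) and optimizing over $\rho\in[0,1]$ proves (14).

For (12), Markov's inequality also gives $\psi(\mathbf x,\mathbf y)\le e^{-\imath_{q,q}(\mathbf x;\mathbf y)}$. Take
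$$\gamma=NC+\sqrt{NU(q,q)}\,\Phi^{-1}\big(\varepsilon-c/\sqrt N\big),\qquad M=\big\lfloor(e^\gamma/N^{b+1})^{1/k}\big\rfloor.$$
The expectation in (16) is then at most $\Pr(\imath_{q,q}(\mathbf X;\mathbf Y)<\gamma)+1/N$. Both $\kappa^N-1$ and the last term of (16) are exponentially small. For a large enough constant $c$, the Berry–Esseen theorem makes the total at most $\varepsilon$. If $U(q,q)=0$, the last probability is zero and the same conclusion holds. Since $k\log(1/\delta)=\gamma-O(\log N)$, this proves (12).

### D. Proof of Converse

Let $\theta$ be uniform on $[0,1)\times[-v_{\max},v_{\max}]^d$, and fix a deterministic strategy with $\Pr(\mathcal S)\ge1-\varepsilon$. Apply Lemma 1 with $Q_n=Q_{q_n,q_n}$ and $\mu=2\delta^k/v_{\max}^d$. For every $t>0$,
$$1-\varepsilon\le\Pr(Z>NC+t)+\mu e^{NC+t}. \tag{17}$$

Consider an auxiliary prior in which $\theta_1$ is uniform on the whole circle and the other coordinates are unchanged. The position $w_n$ is uniform and independent of $(\theta_1,\dots,\theta_d)$. For $n'\ne n$, the difference $w_{n'}-w_n$ equals $(n'-n)\theta_1$ plus a function of $\theta_2,\dots,\theta_d$. It is therefore uniform and independent of $w_n$. So the positions are pairwise independent. This is a classical construction, see [20].

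Under the auxiliary prior, the terms of $Z$ are thus pairwise independent. Their means are $I(q_n,q_n)\le C$, and their variances are at most 4 by (F1). Chebyshev's inequality bounds the probability of $\{Z>NC+t\}$ by $4N/t^2$. The actual prior has density at most $1/(2v_{\max})$ with respect to the auxiliary one, so under the actual prior
$$\Pr(Z>NC+t)\le\frac{2N}{v_{\max}t^2}.$$
With $t=2\sqrt{N/((1-\varepsilon)v_{\max})}$, the right side equals $(1-\varepsilon)/2$. Then (17) gives $\mu e^{NC+t}\ge(1-\varepsilon)/2$, which is (13). This completes the proof of Theorem 2. ∎

## V. Conclusions and Further Research

We have determined the non-adaptive targeting rate at every error probability. For a stationary target it is $C_\varepsilon$, and it is attained by leaving part of the circle unsearched. For an unknown velocity it is $C/2$, whatever the speed limit and the error probability, because the near pairwise independence of the positions rules out any such gain.

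Several questions remain. The bounds (12) and (13) agree up to $O(\sqrt N)$ but do not determine the coefficient of $\sqrt N$. Pairwise independence does not imply a central limit theorem [20], so a further idea is needed there. We also do not know whether the exponent (14) is optimal. Finally, (13) shows that the strong converse persists for a vanishing speed limit as long as $Nv_{\max}\to\infty$. It would be interesting to find the rate at a fixed $\varepsilon$ when $Nv_{\max}$ tends to a constant.
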